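\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\TT{\mathcal{T}}
\def\WW{\mathcal{W}}
\def\PP{\mathcal{P}}
\def\d{\mathrm{d}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Wide Band Signals in Several Variables]{Phase Retrieval for Wide Band Signals in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{phase retrieval, Hardy spaces on tubes, zero-flipping, vorticity}
\subjclass[2010]{32A35, 32A60, 42B10, 94A12}

\begin{abstract}
A signal on $\R^d$ is wide-band if its Fourier transform lies in $L^2(\R^d,e^{2c|\xi|}\d\xi)$ for some $c>0$. For every such signal $f$, in every dimension, we determine the wide-band signals $g$ with $|g|=|f|$. The case $d=1$ is due to Jaming, Kellay and Perez, and there any set of zeros can be flipped. We show that for $d\geq2$ there is a topological obstruction, and that it is the only one: a part of the zero divisor can be flipped if and only if its vorticity is the curl of a field whose local averages are exponentially integrable against $|f|^2$. The solutions with given zeros are parametrized by an explicit vector space of phases. We also characterize, by duality, the flips that are possible in a tube of prescribed width, and we show that a flip can reduce the width to any given value, including zero.
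\end{abstract}
\maketitle

\section{Introduction}

In a phase retrieval problem one knows the modulus of a function and a class to which the function belongs, and one asks what is left undetermined. The question comes from optics and crystallography, where detectors record intensities only; see the survey \cite{GKR}. The signals in these applications usually depend on two or three variables. In this paper we solve the problem, in any number of variables, in the class of \emph{wide-band} signals
$$
\WW=\bigcup_{c>0}\big\{f\in L^2(\R^d):\widehat f\in L^2(\R^d,e^{2c|\xi|}\d\xi)\big\}.
$$
That is, for $f\in\WW$ we describe the functions $g\in\WW$ that satisfy
\begin{equation}\label{eq:problem}
|g(x)|=|f(x)|,\qquad x\in\R^d.
\end{equation}

We first recall what is known. For band-limited functions on the line, Akutowicz \cite{Ak} and Walther \cite{Wa} proved that the solutions come from \emph{zero-flipping}: some complex zeros of $f$ are replaced by their conjugates. McDonald \cite{Mc} treated entire functions of finite order. For wide-band signals on the line, which extend only to a strip, the problem was solved by Jaming, Kellay and Perez \cite{JKP} by means of the inner-outer factorization. Any set of zeros may be flipped, with no change in $c$, and the singular and outer factors may be modified as well. They deduce that \eqref{eq:problem} amounts to
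\begin{equation}\label{eq:uv}
f=uv,\qquad g=uv^*,\qquad\text{where } v^*(z)=\overline{v(\bar z)},
\end{equation}
with $u,v$ holomorphic. The subsequent papers of Perez \cite{Pe} and of Chalendar and Partington \cite{CP} concern uniqueness from the modulus on several curves, still in one variable. In several variables, the description \eqref{eq:uv} is known for band-limited functions from the work of Rosenblatt \cite{Ros}; see Novikov and Xu \cite{NX} for a recent account and many examples. We know of no corresponding result for wide-band signals when $d\geq2$.

It is not hard to extend \eqref{eq:uv} to the tube $\TT_c=\{z\in\C^d:|\im z|<c\}$. The difficulty is the converse. Given a factorization $f=uv$, one has to decide whether $e^{i\varphi}uv^*$ is wide-band for some holomorphic $\varphi$ that is real on $\R^d$, and for which $\varphi$. In one variable a Blaschke product always provides such a function. In several variables there may be none. Indeed, the argument of $v$ can wind around the real zeros of $v$, and flipping reverses these vortices. If too many of them have the same orientation, the phase of $g$ is forced to turn too fast.

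Our main result says that nothing else can go wrong. The vortices are recorded by the distribution $J=\curl\nabla\arg v$. In Theorem \ref{thm:flip} we prove that the zeros of $v$ can be flipped within $\WW$ if and only if there are a field $A$ and a number $\delta>0$ such that
$$
\curl A=J\qquad\text{and}\qquad\int_{\R^d}|f(x)|^2e^{\delta[A](x)}\,\d x<\infty,
$$
where $[A](x)$ is the average of $|A|$ near $x$. An equivalent condition is an explicit inequality between $J$ and $|f|$. The best $\delta\leq c$ is the best width $s\leq c$ of a tube for $g$, up to a factor depending only on $d$. Theorem \ref{thm:phase} identifies the possible $\varphi$, and Corollary \ref{cor:main} then lists all solutions of \eqref{eq:problem}. No assumption is made on $f$ or on its zeros. When $d=1$ the curl is zero, which accounts for the freedom of zero-flipping in \cite{JKP}.

Unlike in \cite{JKP}, the width is allowed to decrease in these statements. This cannot be avoided: by Theorem \ref{thm:example}, when $d\geq2$ a flip can reduce the width to any given $s_0\geq0$, even if $\widehat f$ has Gaussian decay. If one insists on keeping the width, Theorem \ref{thm:fixed} still gives an exact, though less explicit, criterion, together with the least norm of a solution.

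The closest precedent for the obstruction lies in the theory of almost periodic divisors of Ronkin \cite{Ron} and Favorov \cite{Fa}. Favorov proved that such a divisor belongs to a function with almost periodic modulus exactly when a certain skew-symmetric matrix of mean values vanishes, and our example is built on the periodic divisor that he uses. The duality between fields and inequalities in Theorem \ref{thm:flip} is in the spirit of Sodin and Tsirelson \cite{ST}. Our method is to solve the problem on each cube of a lattice, with bounds in terms of a local doubling index of $f$, and to glue the local solutions by solving a $\bar\partial$-equation.

Section 2 collects the tools from complex analysis. Section 3 solves the problem, first on a cube and then on the tube. Section 4 treats special classes of signals and the example.

\section{Preliminaries}

\subsection{Notation}

We write $z=x+iy\in\C^d$. The Euclidean norm is $|\cdot|$, its balls in $\R^d$ are $B(x,r)$, and $\d V$ is Lebesgue measure on $\C^d$. For $k\in\Z^d$ and $r>0$ let
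$$
Q^r=(-r,r)^d,\quad Q_k^r=k+Q^r,\quad \Omega^r=Q^r+iQ^r,\quad\Omega_k^r=k+\Omega^r,\quad\Pi_r=\R^d+iQ^r.
$$
We write $k\sim l$ if $|k-l|_\infty\leq1$. Constants $C$ depend only on $d$, constants $C_\beta$ also on a multi-index $\beta$, and constants $K$ may depend on all the data.

A holomorphic function $\varphi$ is called \emph{real} if $\varphi^*=\varphi$. For $F\not\equiv0$ holomorphic, $Z(F)$ is its zero divisor, so that $Z(F^*)=\overline{Z(F)}$, and we set $\nabla\arg F=\im(\nabla F/F)$ almost everywhere on $\R^d$. A \emph{field} is an $\R^d$-valued Radon measure $A$ on $\R^d$, for instance a locally integrable vector function. Its curl is the distribution $(\partial_iA_j-\partial_jA_i)_{i,j}$. A field with zero curl is the gradient of a function locally of bounded variation.

We use the following classical facts about a convex open subset of $\C^d$ (see \cite{Ho}). Every effective divisor is the divisor of a holomorphic function, and polynomials are dense in the holomorphic functions. Every smooth real closed $(1,1)$-form is $i\partial\bar\partial H$ with $H$ smooth and real-valued, and every pluriharmonic function is the real part of a holomorphic one.

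\subsection{Hardy Spaces on the Tube}

The space $H^2(\TT_c)$ consists of the $F\in\Hol(\TT_c)$ with
$$
\|F\|_c^2=\sup_{|y|<c}\int_{\R^d}|F(x+iy)|^2\,\d x<\infty.
$$
By \cite[Chapter III, \S2]{SW}, a function $f\in L^2(\R^d)$ extends to an element of $H^2(\TT_c)$ if and only if $\int|\widehat f(\xi)|^2e^{-2y\cdot\xi}\d\xi$ is bounded for $|y|<c$. For the unitary Fourier transform, this integral is $\int|f(x+iy)|^2\d x$. Hence, for $0<s<c$,
$$
\widehat f\in L^2(e^{2c|\xi|}\d\xi)\ \Longrightarrow\ f\in H^2(\TT_c)\ \Longrightarrow\ \widehat f\in L^2(e^{2s|\xi|}\d\xi),
$$
and $\WW=\bigcup_{c>0}H^2(\TT_c)$. For $d=1$ the first implication is an equivalence, and $H^2(\TT_c)$ is the space studied in \cite{JKP}. The sub-mean value inequality gives
\begin{equation}\label{eq:l2}
\sum_{k\in\Z^d}\ \sup_{k+Y}|F|^2<\infty\qquad\text{for }F\in H^2(\TT_c)\text{ and compact }Y\subset\TT_c.
\end{equation}

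\subsection{Three Lemmas from Complex Analysis}

The lemmas below are versions of classical results. We prove them because the form of the bounds matters.

\begin{lemma}\label{lem:basic}
Let $F\not\equiv0$ be holomorphic with $|F|\leq M$ on a domain $D$.
\begin{enumerate}
\item[(a)] If $D=\Omega^8$ and $m=\sup_{Q^1}|F|$, then
$$
\int_{Q^7}\log\frac M{|F|}\,\d x+\int_{\Omega^7}\log\frac M{|F|}\,\d V\leq C\log\frac Mm.
$$
\item[(b)] If $D=Q^3+iB(0,\rho)$ with $0<\rho\leq1/2$, then
$$
\int_{Q^2}|\nabla\arg F|\,\d x\leq\frac C\rho\int_{Q^3}\log\frac M{|F|}\,\d x.
$$
\item[(c)] If $D=\Omega^1$ and $|F|\leq m\leq M$ on $Q^1$, then $|F(x+iy)|\leq m(M/m)^{3|y|}$ for $|x|_\infty\leq1/2$ and $|y|<1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let first $d=1$. Let $G$ be the Green function of $\Omega^8$, and let $\nu$ be either length on $Q^7$ or area on $\Omega^7$. Then $\int G(\cdot,w)\,\d\nu\leq CG(\zeta,w)$ for $\zeta\in Q^1$ and $w\in\Omega^8$. Indeed, for $w\in\Omega^{15/2}$ the integral is bounded and $G(\zeta,w)$ is bounded below, and for the other $w$ this is Harnack's inequality. By the Riesz decomposition and Harnack's inequality again, $\int p\,\d\nu\leq Cp(\zeta)$ for every superharmonic $p\geq0$ on $\Omega^8$. For general $d$, apply this to $p=\log(M/|F|)$ in each variable in turn, and take the infimum over $\zeta\in Q^1$.

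(b) Fix a coordinate vector $e_j$ and $x\in Q^{5/2}$ with $F(x)\neq0$. Put $\lambda=\log(M/|F(x)|)$ and $\psi(\zeta)=F(x+\zeta e_j)$ for $|\zeta|<\rho$. Let $B$ be the Blaschke product of this disc formed with the zeros of $\psi$ in $|\zeta|\leq\rho/2$. Since $|\psi/B|\leq M$, evaluation at $0$ shows that $B$ has at most $\lambda/\log2$ factors. The argument of each factor has variation at most $2\pi$ on the real line. The function $\log(M|B/\psi|)$ is nonnegative and harmonic for $|\zeta|<\rho/2$ and is at most $\lambda$ at $0$, so its gradient is at most $C\lambda/\rho$ for $|\zeta|\leq\rho/4$. By the Cauchy--Riemann equations the same bound holds for the derivative of $\arg(\psi/B)$. Therefore
$$
\int_{-\rho/4}^{\rho/4}|\partial_j\arg F(x+te_j)|\,\d t\leq C\log\frac M{|F(x)|}.
$$
Now integrate over $x\in Q^{5/2}$ and sum over $j$.

(c) Apply the two constants theorem to $F(x+\zeta y/|y|)$ on the half-disc $|\zeta|<1/2$, $\im\zeta>0$. The harmonic measure of the half-circle at $i|y|$ is $\frac4\pi\arctan(2|y|)\leq3|y|$.
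\end{proof}

In particular, $\nabla\arg F$ is locally integrable on $\R^d$. The next lemma normalizes a factor of $F$, following Lelong's method for the $\partial\bar\partial$-equation.

\begin{lemma}\label{lem:factor}
Let $F=uv$ with $u,v\in\Hol(\Omega^8)$ and $\int_{\Omega^7}\big|\log|F|\big|\,\d V\leq N$. Then there is $h\in\Hol(\Omega^5)$ with $\int_{\Omega^4}\big|\log|ve^{-h}|\big|\,\d V\leq CN$.
\end{lemma}

\begin{proof}
The measure $\mu=\Delta\log|v|$ satisfies $0\leq\mu\leq\Delta\log|F|$. Testing against a cutoff function gives $\mu(\Omega^6)\leq CN$. Let $P$ be the convolution of $\mu|_{\Omega^6}$ with the fundamental solution of $\Delta$ in $\R^{2d}$. Then $\|P\|_{L^1(\Omega^6)}\leq CN$, and $H=\log|v|-P$ is harmonic on $\Omega^6$.

Since $\log|v|$ is plurisubharmonic, each $\partial_j\bar\partial_l\log|v|$ is a measure dominated by $\mu$. On $\Omega^5$, the harmonic function $\partial_j\bar\partial_lH=\partial_j\bar\partial_l\log|v|-\partial_j\bar\partial_lP$ equals its convolution with a fixed radial mollifier. Hence its derivative of any order $\beta$ is bounded there by $C_\beta N$.

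The operator $i\partial\bar\partial$ maps the Fr\'echet space $C^\infty(\Omega^5,\R)$ onto the Fr\'echet space of smooth real closed $(1,1)$-forms on $\Omega^5$, so it is open. Thus there is $H_1$ with $\partial\bar\partial H_1=\partial\bar\partial H$ on $\Omega^5$ and $|H_1|\leq CN$ on $\Omega^4$. Write $H-H_1=\re h$ with $h$ holomorphic. Then $\log|ve^{-h}|=P+H_1$.
\end{proof}

The last lemma is the Dolbeault--Grothendieck lemma with a Gaussian factor in the kernel.

\begin{lemma}\label{lem:dbar}
Let $\tau>0$ satisfy $\tau(x')\leq e^{L|x-x'|}\tau(x)$ on $\R^d$. Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form on $\Pi_2$ whose derivatives satisfy $|\partial^\beta\alpha(x+iy)|\leq C_\beta\tau(x)$ for all $\beta$. Then $\bar\partial w=\alpha$ has a smooth solution on $\Pi_1$ with $|w(x+iy)|\leq C'\tau(x)$, where $C'$ depends only on $d$, $L$ and the $C_\beta$.
\end{lemma}

\begin{proof}
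Take $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$, and put
$$
I_j\psi(z)=\frac1\pi\int_\C\frac{e^{-\zeta^2}}\zeta\,\eta(y_j-\im\zeta)\,\psi(z-\zeta e_j)\,\d V(\zeta).
$$
For $z\in\Pi_2$ only the strip $|\im\zeta|\leq4$ contributes, and $|e^{-\zeta^2}/\zeta|e^{L|\zeta|}$ is integrable on it. So $I_j$ preserves bounds of the stated type. Moreover $\bar\partial_jI_j\psi=\psi$ where $|y_j|<1$, and $I_j$ commutes with $\bar\partial_l$ for $l\neq j$.

Let $D_j=\{z\in\Pi_2:|y_1|,\dots,|y_j|<1\}$. Suppose that the coefficients $\alpha_1,\dots,\alpha_{j-1}$ of $\alpha$ vanish on $D_{j-1}$. As $\alpha$ is closed, $\bar\partial_l\alpha_j=0$ there for $l<j$. Hence the first $j$ coefficients of $\alpha-\bar\partial I_j\alpha_j$ vanish on $D_j$. Performing this step for $j=1,\dots,d$ gives $w$.
\end{proof}

\section{Phase Retrieval in $H^2(\TT_c)$}

\subsection{Reduction of the Problem}

From now on $f\in H^2(\TT_c)$ and $f\not\equiv0$. A \emph{flip} of $f$ on $\TT_c$ is a divisor $E$ on $\TT_c$ such that $0\leq E\leq Z(f)$, and such that $E$ and $\overline E$ have no common irreducible component. For each flip we choose $v\in\Hol(\TT_c)$ with $Z(v)=E$, and we set
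$$
f_E=fv^*/v\in\Hol(\TT_c),\qquad J_E=\curl\nabla\arg v.
$$
Replacing $v$ by $ve^h$ multiplies $f_E$ by $e^{i\varphi}$ with $\varphi$ real, and adds a gradient to $\nabla\arg v$. So $J_E$ depends only on $E$. We call it the \emph{vorticity} of $E$. It is supported on the real zeros of $v$.

\begin{lemma}\label{lem:reduction}
A function $g\in\Hol(\TT_c)$ satisfies \eqref{eq:problem} if and only if $g=e^{i\varphi}f_E$ for a flip $E$ and a real $\varphi\in\Hol(\TT_c)$. The flip is determined by $g$, and $\varphi$ is then determined modulo $2\pi$.
\end{lemma}

\begin{proof}
Functions of this form clearly satisfy \eqref{eq:problem}. Conversely, \eqref{eq:problem} gives $ff^*=gg^*$ on $\R^d$, hence on $\TT_c$. So the divisor $D=Z(f)-Z(g)$ satisfies $\overline D=-D$. Its positive part $E$ is a flip, and it is the only flip with $D=E-\overline E$. Then $Z(g)=Z(f_E)$, so $g=e^{i\varphi}f_E$ with $\varphi$ holomorphic, and $\im\varphi=0$ on $\R^d$ by \eqref{eq:problem}.
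\end{proof}

Replacing $v$ by $ve^{-i\varphi/2}$, we obtain \eqref{eq:uv} in every dimension. It remains to decide which of these functions are wide-band. For $0<s\leq c$ we say that $E$ is \emph{realized in $H^2(\TT_s)$} if $e^{i\varphi}f_E\in H^2(\TT_s)$ for some real $\varphi\in\Hol(\TT_s)$. We say that $E$ is \emph{admissible} if this holds for some $s$. The link with the vorticity is the identity
\begin{equation}\label{eq:arg}
\nabla\arg(e^{i\varphi}f_E)-\nabla\arg f=\nabla\varphi-2\nabla\arg v,
\end{equation}
valid for real $\varphi$ at almost every real point of its domain.

\subsection{The Phase Retrieval Problem on a Cube}\label{sec:cube}

In this subsection we assume that $c=10\sqrt d$, which can be arranged by a dilation. Put
$$
m_k=\sup_{Q_k^1}|f|,\qquad M_k=\sup_{\Omega_k^8}|f|,\qquad N_k=1+\log\frac{M_k}{m_k}.
$$
We have $\sum M_k^2<\infty$ by \eqref{eq:l2}. Lemma \ref{lem:basic} gives
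\begin{equation}\label{eq:logf}
\int_{Q_k^7}\Big|\log\frac{|f|}{m_k}\Big|\,\d x+\int_{\Omega_k^7}\Big|\log\frac{|f|}{m_k}\Big|\,\d V+\int_{Q_k^2}|\nabla\arg f|\,\d x\leq CN_k.
\end{equation}
For $k\sim l$ we have $m_k\leq M_l$ and $m_l\leq M_k$, and so
\begin{equation}\label{eq:neighbours}
|\log(m_k/m_l)|\leq N_k+N_l.
\end{equation}
On a single cube every flip can be carried out, at a cost controlled by $N_k$.

\begin{lemma}\label{lem:local}
Let $E$ be a flip. There are real functions $\varphi_k\in\Hol(\Omega_k^5)$, $k\in\Z^d$, such that
\begin{enumerate}
\item[(a)] $|e^{i\varphi_k}f_E|\leq m_ke^{CN_k}$ on $\Omega_k^3$;
\item[(b)] $\int_{Q_k^2}|\nabla\varphi_k-2\nabla\arg v|\,\d x\leq CN_k$;
\item[(c)] $|\partial^\beta(\varphi_k-\varphi_l)|\leq C_\beta(N_k+N_l)$ on $\Omega_k^2$, for $k\sim l$ and $|\beta|\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:factor} on $\Omega_k^8$ to $f/m_k$ and its factor $v$. With the resulting $h$, put $v_1=ve^{-h}$ and $\varphi_k=(h-h^*)/i$. Then $\varphi_k$ is real and $g_k:=e^{i\varphi_k}f_E=fv_1^*/v_1$. Since $\Omega_k^4$ is invariant under conjugation, \eqref{eq:logf} yields
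\begin{equation}\label{eq:loggk}
\int_{\Omega_k^4}\Big|\log\frac{|g_k|}{m_k}\Big|\,\d V\leq CN_k.
\end{equation}
Part (a) follows by subharmonicity. As $|g_k|=|f|$ on $Q_k^3$, Lemma \ref{lem:basic}(b), part (a) and \eqref{eq:logf} give $\int_{Q_k^2}|\nabla\arg g_k|\leq CN_k$. With \eqref{eq:arg} and \eqref{eq:logf}, this proves (b). Finally, by \eqref{eq:neighbours} and \eqref{eq:loggk}, the harmonic function $\im(\varphi_k-\varphi_l)=\log|g_l|-\log|g_k|$ has norm at most $C(N_k+N_l)$ in $L^1(\Omega_k^3)$. Interior estimates and the Cauchy--Riemann equations give (c).
\end{proof}

The numbers $N_k$ need not be bounded, but they are large only where $f$ is small. To make use of this, we say that a nonnegative sequence $t=(t_k)_{k\in\Z^d}$ has \emph{rate} $\delta>0$ if
$$
\sum_km_k^2e^{\delta t_k}<\infty.
$$
The sequence $N$ has rate $2$. If $t$ and $t'$ have rate $\delta$, then $t+t'$ has rate $\delta/2$.

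\begin{lemma}\label{lem:rate}
There is $L=L(d)$ such that, with $\tilde t_k=\sum_le^{-L|k-l|}t_l$, the following hold.
\begin{enumerate}
\item[(a)] If $t$ has rate $\delta$, then $\tilde t$ is finite and has rate $\delta/C$.
\item[(b)] If $b\geq0$ and $\int_{\R^d}|f|^2e^{\delta b}<\infty$, then $\big(\int_{Q_k^1}b\big)_k$ has rate $\delta/C$.
\item[(c)] Let $g\in\Hol(\Pi_1)$ satisfy \eqref{eq:problem}, and let $|g|\leq m_ke^{t_k}$ on $\Omega_k^1$ for all $k$, where $t$ has rate $\delta\leq1$. Then $g\in H^2(\TT_{\delta/6})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_l\leq m_l$ be the geometric mean of $|f|$ on $Q_l^1$. For $k\sim l$, Lemma \ref{lem:basic}(a) gives $\log(M_k/\gamma_l)\leq C\log(M_k/m_k)$. So there is $\theta=\theta(d)\in(0,1)$ such that
\begin{equation}\label{eq:theta}
m_k\leq\gamma_l^\theta M_k^{1-\theta},\qquad\text{and hence}\qquad m_k^2e^{\theta r}\leq\theta\gamma_l^2e^r+(1-\theta)M_k^2\quad(r\geq0).
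\end{equation}

(a) Let $S=\max(\sum m_k^2e^{\delta t_k},\sum M_k^2)$. We claim that
$$
\sum_km_k^2\exp(\theta^j\delta\,t_{k+n})\leq S\qquad\text{whenever }|n|_\infty\leq j.
$$
This is clear for $j=0$. For $j\geq1$ write $n=e+n'$ with $|e|_\infty\leq1$ and $|n'|_\infty\leq j-1$. The claim then follows from the case $j-1$ by summing \eqref{eq:theta} with $l=k+e$ and $r=\theta^{j-1}\delta\,t_{l+n'}$. Now take $L=1+\log(1/\theta)$ and $C_0=\sum_ne^{-|n|}$. Then
$$
\frac\delta{C_0}\tilde t_k\leq\sum_n\frac{e^{-|n|}}{C_0}\,\theta^{|n|_\infty}\delta\,t_{k+n},
$$
and convexity of the exponential gives $\sum m_k^2e^{\delta\tilde t_k/C_0}\leq S$.

(b) Let $b_k$ be the mean of $b$ on $Q_k^1$. By Jensen's inequality, $\gamma_k^2e^{\delta b_k}$ is at most the mean of $|f|^2e^{\delta b}$ on $Q_k^1$, so it is summable. Apply \eqref{eq:theta} with $l=k$ and $r=\delta b_k$.

(c) By Lemma \ref{lem:basic}(c), $\int|g(x+iy)|^2\d x\leq\sum m_k^2e^{6|y|t_k}$ for $|y|<1/2$.
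\end{proof}

\subsection{Back to the Tube}

Let $c>0$ be arbitrary again. For a field $A$ and a continuous vector function $X$ we put
$$
[A](x)=\frac{|A|(B(x,c))}{|B(x,c)|},\qquad X^\sharp(x)=\sup_{B(x,c)}|X|.
$$

\begin{theorem}\label{thm:flip}
Let $d\geq1$, let $f\in H^2(\TT_c)$ be nonzero, and let $E=Z(v)$ be a flip of $f$ on $\TT_c$. The following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is admissible.
\item[(ii)] There are $\delta>0$ and a field $A$ with $\curl A=J_E$ such that
\begin{equation}\label{eq:exp}
\int_{\R^d}|f|^2e^{\delta[A]}\,\d x<\infty.
\end{equation}
\item[(iii)] There is $K$ such that, for all $X\in C_c^\infty(\R^d,\R^d)$ with $\operatorname{div}X=0$,
\begin{equation}\label{eq:dual}
\int_{\R^d}X\cdot\nabla\arg v\,\d x\leq K+K\int_{\R^d}X^\sharp\log\Big(1+\frac{X^\sharp}{|f|^2}\Big)\,\d x.
\end{equation}
\end{enumerate}
Moreover, there is $\kappa=\kappa(d)\in(0,1)$ with the following property. If $E$ is realized in $H^2(\TT_s)$, then {\rm(ii)} holds with $\delta=\kappa s$. If {\rm(ii)} holds with $\delta\leq c$, then $E$ is realized in $H^2(\TT_{\kappa\delta})$.
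\end{theorem}

\begin{proof}
A dilation multiplies $c$, $s$ and $\delta$ by the same factor and only changes $K$ in (iii). So we take $c=10\sqrt d$. Given a field $A$, put $a_k=|A|(Q_k^2)$. On $Q_k^1$ we have $a_k/C\leq[A]\leq C\tilde a_k$. By Lemma \ref{lem:rate}(a) and (b), it follows that
\begin{equation}\label{eq:discrete}
\begin{gathered}
\text{if \eqref{eq:exp} holds with $\delta$, then $a$ has rate $\delta/C$;}\\
\text{if $a$ has rate $\delta$, then \eqref{eq:exp} holds with $\delta/C$.}
\end{gathered}
\end{equation}

\smallskip
(i)$\Rightarrow$(ii). Let $g=e^{i\varphi}f_E\in H^2(\TT_s)$ and $A=\frac12(\nabla\arg f-\nabla\arg g)$. By \eqref{eq:arg}, $\curl A=J_E$. Put $\rho=s/(2c)$, and let $M_k'$ be the supremum of $|g|$ on $Q_k^3+iB(0,\rho)$. The sequence $N_k'=\log(M_k'/m_k)$ is nonnegative, and it has rate $2$ by \eqref{eq:l2}. Since $|g|=|f|$ on $\R^d$, Lemma \ref{lem:basic}(b) and \eqref{eq:logf} give
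$$
a_k\leq CN_k+\frac C\rho\int_{Q_k^3}\log\frac{M_k'}{|f|}\,\d x\leq\frac Cs(N_k+N_k').
$$
So $a$ has rate $s/C$, and \eqref{eq:discrete} applies.

\smallskip
(ii)$\Rightarrow$(i). Assume (ii) with $\delta\leq c$. By \eqref{eq:discrete}, the sequence $t_k=N_k+a_k$ has rate $\delta/C$. We glue the functions $\varphi_k$ of Lemma \ref{lem:local}.

That lemma leaves an additive real constant free in each $\varphi_k$, and we use $A$ to fix these constants. The field $2\nabla\arg v-2A$ has zero curl, so it equals $\nabla\vartheta$ for a real-valued function $\vartheta$ on $\R^d$. By Lemma \ref{lem:local}(b), the field $\nabla(\varphi_k-\vartheta)$ has total variation at most $Ct_k$ on $Q_k^2$. Choose the constant so that $\varphi_k-\vartheta$ has mean zero on $Q_k^2$. Poincar\'e's inequality then gives $\|\varphi_k-\vartheta\|_{L^1(Q_k^2)}\leq Ct_k$. Hence $\|\varphi_k-\varphi_l\|_{L^1(Q_k^1)}\leq C(t_k+t_l)$ for $k\sim l$. Together with Lemma \ref{lem:local}(c), this shows that
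\begin{equation}\label{eq:cocycle}
|\partial^\beta(\varphi_k-\varphi_l)|\leq C_\beta(t_k+t_l)\quad\text{on }\Omega_k^2
\end{equation}
for $k\sim l$ and all $\beta$, now including $\beta=0$.

Take $\chi\in C_c^\infty(Q^1)$ with $\sum_l\chi(x-l)=1$, and put
$$
\psi(z)=\sum_l\chi(x-l)\varphi_l(z)\quad(z\in\Pi_2),\qquad\tau(x)=\sum_le^{-L|x-l|}t_l.
$$
On $Q_k^1+iQ^2$ we have $\psi-\varphi_k=\sum_{l\sim k}\chi(x-l)(\varphi_l-\varphi_k)$. By \eqref{eq:cocycle}, $|\partial^\beta(\psi-\varphi_k)|\leq C_\beta\tau(x)$ there. Since $\bar\partial\varphi_k=0$, Lemma \ref{lem:dbar} applies to $\alpha=\bar\partial\psi$. It gives $w$ with $|w|\leq C\tau$ such that $\Phi=\psi-w$ is holomorphic on $\Pi_1$. As $\tau\leq C\tilde t_k$ on $Q_k^1$ and $\varphi_k$ is real, the real function $\varphi=(\Phi+\Phi^*)/2$ satisfies $|\varphi-\varphi_k|\leq C\tilde t_k$ on $\Omega_k^1$. Set
\begin{equation}\label{eq:gE}
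g_E=e^{i\varphi}f_E.
\end{equation}
By Lemma \ref{lem:local}(a), $|g_E|\leq m_ke^{C\tilde t_k}$ on $\Omega_k^1$. Lemma \ref{lem:rate}(a) and (c) now give $g_E\in H^2(\TT_{\delta/C})$.

\smallskip
(ii)$\Rightarrow$(iii). Since $\nabla\arg v-A$ is a gradient and $\operatorname{div}X=0$, we have
$$
\int X\cdot\nabla\arg v\,\d x=\int X\cdot\d A\leq\int X^\sharp[A]\,\d x,
$$
the inequality being Fubini's theorem. Now use Young's inequality $pr\leq p\log(1+p/q)+qe^r$ with $p=X^\sharp$, $q=|f|^2$ and $r=\delta[A]$.

\smallskip
(iii)$\Rightarrow$(ii). The right side $\Psi(X)$ of \eqref{eq:dual} is a convex function on $C_c(\R^d,\R^d)$. Since $\log|f|$ is locally integrable, $\Psi$ is bounded on uniformly bounded families with a common compact support. By the Hahn--Banach and Riesz theorems, there is a field $A$ such that $\int X\cdot\d A\leq\Psi(X)$ for all $X\in C_c$, and such that $A-\nabla\arg v$ annihilates the divergence-free test functions. Testing with $X=(\partial_j\eta)e_i-(\partial_i\eta)e_j$, $\eta\in C_c^\infty$, shows that $\curl A=J_E$.

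Let $(r_k)$ be nonnegative and finitely supported, and let $B_k=B(k,2c)$. If $|X|\leq\sum r_k\mathbf 1_{Q_k^2}$, then $X^\sharp\leq\sum r_k\mathbf 1_{B_k}\leq C\max_kr_k\mathbf 1_{B_k}$. Taking the supremum over such $X$, we obtain
$$
\sum_kr_ka_k\leq K+CK\sum_kr_k\int_{B_k}\log\Big(1+\frac{r_k}{|f|^2}\Big)\d x.
$$
We have $1+r_k/|f|^2\leq(1+r_k/m_k^2)(1+m_k^2/|f|^2)$. Cover $B_k$ by cubes $Q_l^1$ with $|l-k|\leq C$, use \eqref{eq:logf} on each of them, and use \eqref{eq:neighbours} along a chain from $k$ to $l$. This gives $\int_{B_k}\log(1+m_k^2/|f|^2)\leq C\tilde N_k$. So, for some $K'>0$,
$$
\sum_kr_k\Big(a_k-K'\tilde N_k-K'\log\big(1+r_k/m_k^2\big)\Big)\leq K.
$$
Put $b_k=\max(a_k-K'\tilde N_k-1,0)$. Choose $r_k=m_k^2(e^{b_k/K'}-1)$ on a finite set and $r_k=0$ elsewhere. The bracket equals $1$ whenever $r_k>0$, so $\sum r_k\leq K$. As the finite set is arbitrary, $b$ has rate $1/K'$. Hence $a\leq b+K'\tilde N+1$ has some positive rate, and \eqref{eq:discrete} gives (ii).
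\end{proof}

\begin{remark}
If $d=2$ and $v$ has isolated real zeros $p_j$, with winding numbers $n_j$, then $J_E=2\pi\sum n_j\delta_{p_j}$. With $X=(\partial_2\eta,-\partial_1\eta)$, the left side of \eqref{eq:dual} is $2\pi\sum n_j\eta(p_j)$. Thus {\rm(iii)} bounds the net number of vortices in a region by a quantity that depends only on $|f|$ near its boundary.
\end{remark}

We next describe the solutions that have the same zeros. Let $\PP(f)$ be the set of real functions $\varphi$, each holomorphic on some tube, such that
$$
\sup_{|y|<\delta}\int_{\R^d}|f(x)|^2e^{\delta|\nabla\varphi(x+iy)|}\,\d x<\infty\qquad\text{for some }\delta>0.
$$
By the Cauchy--Schwarz inequality, $\PP(f)$ is a real vector space. It depends only on the values of $|f|$ on $\R^d$.

\begin{theorem}\label{thm:phase}
Let $f\in\WW$ be nonzero and let $\varphi$ be real and holomorphic on some tube. Then $e^{i\varphi}f\in\WW$ if and only if $\varphi\in\PP(f)$.
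\end{theorem}

\begin{proof}
Both conditions are compatible with dilations. In each direction we first take $c$ so small that $f\in H^2(\TT_c)$, $\varphi\in\Hol(\TT_c)$ and the hypothesis holds for $|y|<c$. We then dilate to $c=10\sqrt d$ and put $t_k=\sup_{\Omega_k^1}|\nabla\varphi|$.

Suppose that $g=e^{i\varphi}f\in H^2(\TT_c)$. The numbers $m_k$ are the same for $f$ and $g$. So the sequence $N'$, defined for $g$ as $N$ is for $f$, has rate $2$. By \eqref{eq:logf}, the harmonic function $\im\varphi=\log|f|-\log|g|$ has norm at most $C(N_k+N_k')$ in $L^1(\Omega_k^2)$. Hence $t_k\leq C(N_k+N_k')$, so $t$ has a positive rate, and this implies $\varphi\in\PP(f)$.

Conversely, suppose that $\int|f(x)|^2e^{\delta|\nabla\varphi(x+iy)|}\d x$ is bounded for $|y|<c$. Let $b(x)$ be the mean of $|\nabla\varphi(x+iy)|$ over $y\in Q^2$. Jensen's inequality gives $\int|f|^2e^{\delta b}<\infty$, and subharmonicity gives $t_k\leq C\sum_{l\sim k}\int_{Q_l^1}b$. By Lemma \ref{lem:rate}(a) and (b), $t$ has a positive rate. Since $\im\varphi=0$ on $\R^d$, we have $|e^{i\varphi}f|\leq m_ke^{N_k+Ct_k}$ on $\Omega_k^1$. Lemma \ref{lem:rate}(c) shows that $e^{i\varphi}f\in\WW$.
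\end{proof}

We can now answer the question of the introduction.

\begin{corollary}\label{cor:main}
Let $d\geq1$ and let $f\in\WW$ be nonzero. The functions $g\in\WW$ with $|g|=|f|$ on $\R^d$ are exactly the functions
$$
g=e^{i\varphi}g_E,
$$
where
\begin{enumerate}
\item $E$ is a flip of $f$ on some tube $\TT_c$ with $f\in H^2(\TT_c)$, and $E$ satisfies condition {\rm(ii)}, or equivalently {\rm(iii)}, of Theorem \ref{thm:flip};
\item $g_E$ is the function constructed in \eqref{eq:gE};
\item $\varphi\in\PP(f)$.
\end{enumerate}
The function $g$ determines $E$ on all sufficiently thin tubes, and, once $g_E$ is fixed, it determines $\varphi$ modulo $2\pi$.
\end{corollary}

\begin{proof}
Since $g_E\in\WW$ and $\PP(g_E)=\PP(f)$, Theorem \ref{thm:phase} shows that these functions are solutions. Conversely, let $g$ be a solution and choose $c$ with $f,g\in H^2(\TT_c)$. Lemma \ref{lem:reduction} gives a flip $E$, which $g$ realizes, so that Theorem \ref{thm:flip} applies. On a thinner tube $g=e^{i\varphi}g_E$ with $\varphi$ real, and $\varphi\in\PP(f)$ by Theorem \ref{thm:phase}. Uniqueness follows from Lemma \ref{lem:reduction}.
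\end{proof}

\subsection{Keeping the Width Fixed}

Theorem \ref{thm:flip} gives the best width only up to a factor depending on $d$. We now characterize the flips that are realized in $H^2(\TT_c)$ itself. The argument combines the Gibbs variational principle with the Hahn--Banach theorem.

Let $\mathcal M_c$ be the set of compactly supported probability measures $\mu$ on $\TT_c$ all of whose moments $\int z^\beta\d\mu$ are real. We define the conditional entropy of $x$ given $y$ by
$$
\Ent(\mu)=\inf\Big\{-\int q\,\d\mu:\ q\in C(\TT_c,\R),\ \int_{\R^d}e^{q(x+iy)}\d x\leq1\text{ for all }|y|<c\Big\}.
$$
It takes values in $[-\infty,\infty)$.

\begin{theorem}\label{thm:fixed}
Let $E$ be a flip of $f\in H^2(\TT_c)$, and put
$$
\Sigma(E)=\sup_{\mu\in\mathcal M_c}\Big(2\int\log|f_E|\,\d\mu+\Ent(\mu)\Big).
$$
Then $E$ is realized in $H^2(\TT_c)$ if and only if $\Sigma(E)<\infty$. In that case the minimum of $\|e^{i\varphi}f_E\|_c^2$ over real $\varphi\in\Hol(\TT_c)$ exists and equals $e^{\Sigma(E)}$.
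\end{theorem}

\begin{proof}
Let $g=e^{i\varphi}f_E\in H^2(\TT_c)$ and $\mu\in\mathcal M_c$. The real function $\varphi$ is a locally uniform limit of polynomials with real coefficients. So $\int\im\varphi\,\d\mu=0$, and $\int\log|f_E|\,\d\mu=\int\log|g|\,\d\mu$. In the definition of $\Ent(\mu)$ take
$$
q=\log\frac{|g|^2+\varepsilon e^{-\pi|x|^2}}{\|g\|_c^2+\varepsilon}
$$
and let $\varepsilon\to0$. This gives $\Sigma(E)\leq\log\|g\|_c^2$.

Conversely, let $e^{\Sigma(E)}<S<\infty$, and let $Y=\{|x|\leq R,\ |y|\leq r\}$ with $r<c$. The set
$$
\mathcal U=\Big\{q\in C(Y,\R):\ \max_{|y|\leq r}\int_{|x|\leq R}\big(|f_E|^2e^q\big)(x+iy)\,\d x<S\Big\}
$$
is open, convex and nonempty. We claim that it contains $-2\im P$ for some real polynomial $P$. If not, there is a nonzero real measure $\mu$ on $Y$ that annihilates all these functions and is negative on $\mathcal U$. As $\mathcal U$ is stable under subtraction of nonnegative functions, $\mu$ is positive, and after normalization $\mu\in\mathcal M_c$. For $q$ as in the definition of $\Ent(\mu)$ and $\varepsilon>0$, the function $q+\log S-\log(|f_E|^2+\varepsilon)$ lies in $\mathcal U$. Hence
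$$
\log S<\int\log(|f_E|^2+\varepsilon)\,\d\mu-\int q\,\d\mu.
$$
Letting $\varepsilon\to0$ and taking the infimum over $q$, we get $\log S\leq\Sigma(E)$, a contradiction.

Now let $R\to\infty$, $r\to c$ and $S\to e^{\Sigma(E)}$ along sequences, and let $P_n$ be the polynomials given by the claim. The functions $e^{iP_n}f_E$ are locally bounded in $L^2$, hence locally bounded. So on each compact set $-\im P_n\leq K-\log|f_E|$. Since $\log|f_E|$ is locally integrable, the mean value property shows that the $e^{iP_n}$ are locally bounded. A subsequence converges to a holomorphic function $U$ with $UU^*=1$. Thus $U=e^{i\varphi}$ with $\varphi$ real, and $\|e^{i\varphi}f_E\|_c^2\leq e^{\Sigma(E)}$ by Fatou's lemma.
\end{proof}

\section{Special Classes of Signals}

\subsection{Signals with Few Real Zeros}

Only the real zeros of $f$ can obstruct a flip, however closely its complex zeros approach $\R^d$.

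\begin{corollary}
Let $f\in H^2(\TT_c)$ be nonzero. If $d=1$, or if the set of real zeros of $f$ is bounded, then every flip of $f$ on $\TT_c$ is realized in $H^2(\TT_{\kappa c})$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:flip} it suffices to find $A$ with $\curl A=J_E$ and $[A]$ bounded. For $d=1$ take $A=0$. For $d\geq2$, let $\chi\in C_c^\infty(\R^d)$ equal $1$ near the real zeros of $f$. Then $\Theta=\curl((1-\chi)\nabla\arg v)$ is a smooth closed $2$-form with compact support. Its Biot--Savart field $A'$ is bounded and satisfies $\curl A'=\Theta$. Take $A=\chi\nabla\arg v+A'$.
\end{proof}

For $d=1$ the Blaschke products of \cite{JKP} give the same conclusion with $\kappa=1$.

\subsection{Signals with Some Decay}

A slight decay of $f$ turns our conditions into pointwise bounds. Put
$$
\omega(x)=1+\Big|\log\sup_{B(x,1)}|f|\Big|.
$$

\begin{corollary}
Let $f\in\WW\cap L^p(\R^d)$ be nonzero, where $1\leq p<2$. A flip $E$ is admissible if and only if $J_E=\curl A$ for a field with $|A|(B(x,1))=O(\omega(x))$. A real function $\varphi$ belongs to $\PP(f)$ if and only if $|\nabla\varphi(x+iy)|=O(\omega(x))$ on some tube.
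\end{corollary}

\begin{proof}
Take $c$ small, dilate as in Section \ref{sec:cube}, and put $\omega_k=1+|\log m_k|$. By \eqref{eq:theta} and the boundedness of $(M_k)$, we have $\omega_k\leq K\omega_l$ for $k\sim l$. So the dilated function $\omega$ is comparable to $\omega_k$ on $Q_k^1$. Next, $(\gamma_k)\in\ell^p$ by Jensen's inequality, so \eqref{eq:theta} and H\"older's inequality give $(m_k)\in\ell^r$ for some $r<2$. It follows that a sequence has a positive rate if and only if it is $O(\omega_k)$. Apply this to $a_k$ in \eqref{eq:discrete} and to $t_k$ in the proof of Theorem \ref{thm:phase}.
\end{proof}

\subsection{A Lattice of Vortices}

We end by showing that the obstruction occurs, and that an admissible flip can have any width.

\begin{theorem}\label{thm:example}
Let $d\geq2$ and $s_0\geq0$. There are an entire function $f$, with $\widehat f\in L^2(e^{\varepsilon|\xi|^2}\d\xi)$ for some $\varepsilon>0$, and a flip $E$ of $f$ on $\C^d$, such that for every $s>0$
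$$
E\text{ is realized in }H^2(\TT_s)\quad\Longleftrightarrow\quad s\leq s_0.
$$
In particular, for $s_0=0$ the flip $E$ is not admissible.
\end{theorem}

\begin{proof}
Let $\sigma$ be the Weierstrass sigma function of the lattice $\Lambda=\Z+i\Z$. It is real and has simple zeros exactly on $\Lambda$, and $|\sigma(w)|e^{-\pi|w|^2/2}$ is $\Lambda$-periodic \cite[Chapter 1]{Zh}. This periodic function is therefore comparable to $\operatorname{dist}(w,\Lambda)$. Consequently,
\begin{equation}\label{eq:sigma}
|\sigma(w)|\leq Ke^{\pi|w|^2/2},\qquad\frac1{2\pi}\int_0^{2\pi}\log|\sigma(re^{it})|\,\d t\geq\frac{\pi r^2}2-K\quad(r\geq1).
\end{equation}
Let $b=2\pi s_0$ and $h(\zeta)=\int_0^1e^{-t\zeta-b^2/(4t)}\,\d t$. The function $h$ is entire, and
\begin{equation}\label{eq:h}
K^{-1}R^{-2}\leq e^{bR}h(R^2)\leq KR^{-3/2},\qquad R\geq1.
\end{equation}
For $b=0$ this is a direct computation. For $b>0$, substitute $t=t'/R$; Laplace's method then shows that $R^{3/2}e^{bR}h(R^2)$ has a positive limit.

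Write $z=(z',z'')$ with $z'=(z_1,z_2)$, and put $w_\pm=z_1\pm iz_2$ and $q=w_+w_-=z_1^2+z_2^2$. Define
$$
f(z)=\sigma(w_+)\sigma(w_-)\,e^{-\pi q}h(q)\,e^{-z_3^2-\dots-z_d^2},\qquad v(z)=\sigma(w_-).
$$
Then $v^*=\sigma(w_+)$, the divisor $E=Z(v)$ is a flip, and $f_E$ is obtained from $f$ by replacing $\sigma(w_-)$ with $\sigma(w_+)$. We have $|w_\pm|^2=|x'|^2+|y'|^2\mp2(x_1y_2-x_2y_1)$ and $\re q=|x'|^2-|y'|^2$. So \eqref{eq:sigma} gives
$$
|f(z)|\leq Ke^{K|y|^2}h(|x'|^2)e^{-|x''|^2},\qquad|f_E(z)|\leq Ke^{K|y|^2}e^{2\pi|y||x'|}h(|x'|^2)e^{-|x''|^2}.
$$
By \eqref{eq:h}, the first bound yields $\int|\widehat f|^2e^{-2y\cdot\xi}\d\xi\leq Ke^{K|y|^2}$ for all $y$. Integrating this against a narrow Gaussian in $y$ gives the stated decay of $\widehat f$. The second bound and \eqref{eq:h} show that $f_E\in H^2(\TT_s)$ for $0<s\leq s_0$.

Suppose now that $g=e^{i\varphi}f_E\in H^2(\TT_s)$ with $\varphi$ real and $s>s_0$. Fix $s'\in(s_0,s)$. By \eqref{eq:l2}, $g$ is bounded on $\{|y|\leq s'\}$. For $R\geq1$ consider the holomorphic curve $z(\zeta)$ given by
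$$
w_+=\zeta,\qquad w_-=R^2/\zeta,\qquad z''=0,\qquad R\leq|\zeta|\leq R+s'.
$$
On this curve $q=R^2$ and $|y|=\frac12(|\zeta|-R^2/|\zeta|)\leq s'$, and the circle $|\zeta|=R$ is mapped into $\R^d$. The mean of $\varphi(z(\zeta))$ over $|\zeta|=r$ does not depend on $r$, so it is real. By \eqref{eq:sigma} and \eqref{eq:h}, the mean of $\log|g(z(\zeta))|$ over $|\zeta|=R+s'$ is therefore at least
$$
\pi(R+s')^2-\pi R^2-bR-2\log R-K\geq2\pi(s'-s_0)R-2\log R-K.
$$
This tends to infinity with $R$, which contradicts the boundedness of $g$.
\end{proof}

\end{document}
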